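\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=blue!50!black]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheoremstyle{parens}{}{}{\itshape}{\parindent}{}{}{.5em}{(\thmnumber{#2})}
\theoremstyle{parens}
\newtheorem{nitem}{}[section]

\newcommand{\C}{\mathcal C}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\sepalpha}{\mathsf{sep}\textnormal{-}\alpha}

\title{A short proof of the equivalence theorem for\\ strongly sublinear tree-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munaro (arXiv 2026) proved that eight conditions on a hereditary graph class are equivalent. They include strongly sublinear tree-independence number, strongly sublinear treewidth for each fixed clique bound, and clique-based separators of strongly sublinear size. We give a short proof of the full theorem. It consists of one extremal argument and one double count, and it needs neither polynomial degree-boundedness nor random sparsification. The proof also shows that the eight conditions hold as soon as the $24$-colorable graphs of the class have strongly sublinear separators.
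\end{abstract}

\section{Introduction}

The treewidth $\tw(G)$ of a graph $G$ measures the bags of a tree decomposition by their size. Measuring them by their independence number instead gives the tree-independence number $\tin(G)$ of Yolov~\cite{Yolov} and of Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, which can stay small in the presence of large cliques. One may ask whether cliques account for the whole difference between the two parameters on hereditary classes. For constant bounds they do not, by a construction of Chudnovsky and Trotignon (see~\cite{Munaro} for the history). Chudnovsky, E~S, and Lokshtanov~\cite{CESL} obtained a positive answer for polylogarithmic bounds, and Munaro~\cite{Munaro} obtained one for strongly sublinear bounds. The purpose of this paper is to simplify the proof of Munaro's theorem, whose statement requires a few definitions.

Call $S\subseteq V(G)$ a \emph{balanced separator} if no component of $G-S$ has more than $2|V(G)|/3$ vertices. We write $\sep(G)$ and $\sepalpha(G)$ for the least values of $|S|$ and of $\alpha(G[S])$ over such sets. A parameter $\pi$ is \emph{strongly sublinear} on a class $\C$ if there are $c\ge1$ and $\varepsilon\in(0,1)$ with $\pi(G)\le c|V(G)|^{1-\varepsilon}$ for all $G\in\C$. For $\pi=\sep$ and $\pi=\sepalpha$, we then say that $\C$ has \emph{strongly sublinear separators} and \emph{strongly sublinear $\alpha$-separators}, respectively.

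The \emph{slices} of $\C$ are the classes $\C_{\le q}:=\{G\in\C:\omega(G)\le q\}$. The class $\C$ has \emph{clique-dependent polynomial expansion} if each slice has polynomial expansion. It is \emph{strongly sublinearly $(\pi,\omega)$-bounded} if $\pi(G)\le f(\omega(G))|V(G)|^{1-g(\omega(G))}$ on $\C$, for some $f\colon\mathbb N\to\mathbb R_{>0}$ and $g\colon\mathbb N\to(0,1]$. Since only finitely many values of $f$ and $g$ matter on a given slice, this says exactly that $\pi$ is strongly sublinear on each slice.

Finally, a \emph{clique-based separator} is a family $\mathcal S$ of disjoint nonempty cliques that together form a balanced separator. It has \emph{size} $|\mathcal S|$ and \emph{weight} $\sum_{Q\in\mathcal S}\log(|Q|+1)$.

\begin{theorem}[Munaro~\cite{Munaro}]\label{equivalence}
For a hereditary class $\C$, each of the following conditions implies all the others.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
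\item $\C$ has clique-dependent polynomial expansion;
\item $\C$ is strongly sublinearly $(\sep,\omega)$-bounded;
\item $\C$ is strongly sublinearly $(\tw,\omega)$-bounded;
\item for some $K\ge1$, $\beta>0$, and $s\ge0$, we have $\sep(G)\le K\omega(G)^s|V(G)|^{1-\beta}$ for all $G\in\C$;
\item $\C$ has clique-based separators of strongly sublinear size;
\item $\C$ has clique-based separators of strongly sublinear weight;
\item $\C$ has strongly sublinear tree-independence number;
\item $\C$ has strongly sublinear $\alpha$-separators.
\end{enumerate}
\end{theorem}

The proof in~\cite{Munaro} has two substantial parts. The first is (ii)$\Rightarrow$(iv)$\Rightarrow$(v). It bounds the degeneracy by a polynomial in $\omega$, using the polynomial degree-boundedness theorem of Gir\~ao and Hunter~\cite{GH}. It then thins a shallow clique minor at random to a $K_7$-free induced subgraph, applies the separator theorem of Plotkin, Rao, and Smith~\cite{PRS}, and peels off large cliques. The second part is (viii)$\Rightarrow$(ii), which rests on a theorem of Kwan, Letzter, Sudakov, and Tran~\cite{KLST} about dense induced bipartite subgraphs. We replace both parts by one statement, whose hypothesis follows at once from (ii) and from (viii).

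\begin{theorem}\label{main}
Let $\C$ be a hereditary class whose $24$-colorable members have strongly sublinear separators. Then $\C$ has clique-based separators of strongly sublinear size.
\end{theorem}

Besides textbook facts about treewidth and Ramsey numbers, the proof of Theorem~\ref{main} uses only the existence of subcubic expanders. As in~\cite{Munaro}, condition (i) is attached to the others by the theorem of Dvo\v{r}\'ak and Norin~\cite{DN}, which we use nowhere else.

\subsection{Overview of the proof of Theorem~\ref{main}}

Let $G\in\C$ have $n$ vertices and let $\ell$ be a small power of $n$. We try to build a subcubic expander as an induced minor of $G$, one branch set at a time, each branch set being a union of at most three short induced paths. A complete model would induce a $24$-colorable graph of nearly linear treewidth, so the attempt must fail. When it does, $G$ is separated by at most $n/\ell$ vertices together with the neighborhood of a set $X$ of size $\ell^{O(1)}$ (Lemma~\ref{separator}).

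To make this neighborhood small, it is enough that all degrees be below $n/\ell^{k}$ for a suitable constant $k$. Such a weak bound is cheap. The class excludes a biclique, so after the cliques of size $\ell$ have been removed, only $\ell^{O(1)}$ vertices violate it (Lemma~\ref{degrees}). This is why no bound on the degeneracy is needed.

Several of these ideas come from earlier work. Lemma~\ref{separator} follows the scheme of Plotkin, Rao, and Smith~\cite{PRS}, which builds on that of Alon, Seymour, and Thomas~\cite{AST}. Filtser, Karol, Le, and Lehner~\cite{FKLL} have already adapted this scheme to induced minors, and their separator theorem is the closest result to our lemma. We also need to control the size and the chromatic number of the model, and we do so with a simpler way of extending it, given by~(\ref{private}) below. Lemma~\ref{degrees} is the K\H{o}v\'ari--S\'os--Tur\'an count for induced bicliques of Loh, Tait, Timmons, and Zhou~\cite{LTTZ}; see~\cite{HMST} for more general bounds with polynomial dependence. The removal of cliques and the treewidth comparison with an expander are taken from~\cite{Munaro}, where the former is credited to~\cite{DMMY}. A similar comparison appears in work of Bonnet and Chang~\cite{BC}.

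\section{Preliminaries}

Graphs are finite and simple, and logarithms are to base $2$. A class is \emph{hereditary} if it contains the induced subgraphs of its members, and a graph is \emph{subcubic} if its maximum degree is at most $3$. We identify components with their vertex sets. For $X\subseteq V(G)$, the set $N_G[X]$, or simply $N[X]$, consists of $X$ and all neighbors of its vertices.

An \emph{induced model} of $H$ in $G$ is a family $\{B_u\}_{u\in V(H)}$ of disjoint nonempty subsets of $V(G)$, the \emph{branch sets}, such that each $G[B_u]$ is connected and, for $u\ne v$, an edge of $G$ joins $B_u$ to $B_v$ if and only if $uv\in E(H)$. The model is \emph{$p$-thin} if each branch set is the union of the vertex sets of at most three induced paths of $G$, each with at most $p$ vertices.

We use three standard facts about tree decompositions (see~\cite[Chapter~7]{Cygan}). Treewidth does not increase under taking minors, it is at least the minimum degree, and every tree decomposition has a bag that is a balanced separator.

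\begin{lemma}[Folklore]\label{recursion}
On a hereditary class, $\sep$ is strongly sublinear if and only if $\tw$ is, and $\sepalpha$ is strongly sublinear if and only if $\tin$ is.
\end{lemma}

\begin{proof}
Since some bag is a balanced separator, $\sep\le\tw+1$ and $\sepalpha\le\tin$. For the converses, let $\mu(S)$ stand for either $|S|$ or $\alpha(G[S])$, and suppose that every $n$-vertex graph $G$ in the class has a balanced separator $S$ with $\mu(S)\le cn^{1-\varepsilon}$, where $0<\varepsilon<1$. Put $c':=c/(1-(2/3)^{1-\varepsilon})$. We show by induction that $G$ has a tree decomposition with $\mu\le c'n^{1-\varepsilon}$ on all bags. Decompose the components of $G-S$ inductively, add $S$ to every bag, and join the trees to a new node with bag $S$. As $\mu$ is subadditive, every bag has $\mu\le cn^{1-\varepsilon}+c'(2n/3)^{1-\varepsilon}=c'n^{1-\varepsilon}$.
\end{proof}

Subcubic expanders exist and have linear treewidth, which gives the following.

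\begin{lemma}[See~\cite{HLW} and {\cite[Proposition~1]{GM}}]\label{expanders}
There is $\gamma>0$ such that, for all sufficiently large $h$, some subcubic graph on $h$ vertices has treewidth at least $\gamma h$.
\end{lemma}

A class has \emph{polynomial expansion} if there is a polynomial $P$ such that, for every $r\ge 0$, each minor of a member of the class with branch sets of radius at most $r$ has average degree at most $P(r)$.

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{DN}]\label{DNthm}
A hereditary class has polynomial expansion if and only if it has strongly sublinear separators.
\end{theorem}

The statement in~\cite{DN} concerns subgraph-closed classes. Closing a hereditary class under edge deletion changes neither property, so the two versions are equivalent.

\section{The induced separator lemma}

In this section we show that a graph without a thin induced model of $H$ is separated by a small set together with the neighborhood of a small set.

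\begin{lemma}\label{separator}
Let $n$ and $\ell$ be positive integers, and put $r:=\lceil\ell\log n\rceil$ and $p:=2r+2$. Let $G$ be a graph on at most $n$ vertices and let $H$ be a subcubic graph on $h$ vertices. Then
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $G$ contains a $p$-thin induced model of $H$, or
\item there are $S,X\subseteq V(G)$ with $|S|\le n/\ell$ and $|X|\le3ph$ such that every component of $G-(S\cup N[X])$ has at most $n/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) and (b) both fail. Call a set \emph{large} if it has more than $n/2$ vertices. A \emph{configuration} consists of
\begin{itemize}[itemsep=0pt]
\item a set $U\subseteq V(H)$ and a $p$-thin induced model $\{B_u\}_{u\in U}$ of $H[U]$, with union $X$;
\item a set $S\subseteq V(G)$ and a large component $R$ of $G-(S\cup N[X])$ such that $|S|\le(n-|R|)/\ell$.
\end{itemize}
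As (b) fails, there is a configuration with $U=S=\varnothing$. Choose a configuration with $|R|$ minimum and, subject to this, with $|U|$ minimum. Note that $|X|\le3ph$.

\begin{nitem}\label{shrink}
If $S'\supseteq S$ and $X'\supseteq X$ satisfy $|S'|\le n/\ell$ and $|X'|\le3ph$, then $G-(S'\cup N[X'])$ has a large component $R'\subseteq R$.
\end{nitem}

Indeed, a large component $R'$ exists because (b) fails. It is connected and avoids $S\cup N[X]$, and it meets $R$ because both sets are large. Hence $R'\subseteq R$.

\begin{nitem}\label{diameter}
The graph $G[R]$ has diameter at most $2r$.
\end{nitem}

Otherwise $G[R]$ contains two disjoint balls of radius $r$, and one of them is not large. Let $A_i$ be the ball of radius $i$ in $G[R]$ with the same center as that one. Since $(1+1/\ell)^r\ge2^{r/\ell}\ge n>|A_r|$, there is $i<r$ with $|A_{i+1}\setminus A_i|\le|A_i|/\ell$. The set $S':=S\cup(A_{i+1}\setminus A_i)$ satisfies
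\[
|S'|\le\frac{n-|R|+|A_i|}{\ell}\le\frac n\ell,
\]
so~(\ref{shrink}) gives a large component $R'\subseteq R$ of $G-(S'\cup N[X])$. Being connected and disjoint from $A_{i+1}\setminus A_i$, the set $R'$ either lies inside $A_i$ or avoids it. As $A_i$ is not large, $R'$ avoids it. Thus $|R'|\le|R|-|A_i|$, and so $|S'|\le(n-|R'|)/\ell$. With the same model, $S'$ and $R'$ form a configuration, contrary to the minimality of $|R|$.

\begin{nitem}\label{private}
For every $u\in U$, some vertex $a_u\notin X$ has a neighbor in $R$, a neighbor in $B_u$, and no neighbor in any other branch set.
\end{nitem}

By the minimality of $|U|$, we cannot drop $u$ from the configuration, so $R$ is not a component of $G-(S\cup N[X\setminus B_u])$. But $R$ is a connected set of this graph. Therefore some vertex $a_u$ outside $R\cup S\cup N[X\setminus B_u]$ has a neighbor in $R$. Since $R$ is a component of $G-(S\cup N[X])$, the vertex $a_u$ lies in $N[X]$, and hence in $N[B_u]$. Finally, $a_u\notin X$ because $R$ avoids $N[X]$. This proves~(\ref{private}).

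\medskip
We now extend the model. As (a) fails, there is a vertex $v\in V(H)\setminus U$. Fix $z\in R$. For each of the at most three neighbors $u$ of $v$ in $U$, take a shortest path from $z$ to $a_u$ in $G[R\cup\{a_u\}]$. This path is induced, and it has at most $p$ vertices by~(\ref{diameter}). Let $B_v$ consist of $z$ and the vertices of these paths. Since $R$ avoids $N[X]$, it follows from~(\ref{private}) that $B_v$ is disjoint from $X$ and that, for $u\in U$, an edge joins $B_v$ to $B_u$ exactly when $uv\in E(H)$. We have obtained a $p$-thin induced model of $H[U\cup\{v\}]$.

By~(\ref{shrink}), the graph $G-(S\cup N[X\cup B_v])$ has a large component $R'\subseteq R$, and $z\notin R'$. The new model, $S$, and $R'$ form a configuration with $|R'|<|R|$, a contradiction.
\end{proof}

\section{Vertices of large degree}

The next lemma will let us bound the size of $N[X]$ in outcome (b).

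\begin{lemma}\label{degrees}
Let $\ell,t\ge2$ be integers and put $m:=\ell^t$. Let $G$ be a graph on at most $n$ vertices with no $K_\ell$ and no induced $K_{t,t}$. For every real $D\ge m$, at most $m(mn/D)^t$ vertices of $G$ have degree at least $D$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Szekeres bound $R(\ell,t)\le\binom{\ell+t-2}{t-1}\le m$ on Ramsey numbers~\cite{ES}, any $m$ vertices of $G$ include an independent $t$-set. We count the pairs $(v,I)$ in which $I$ is an independent $t$-set of neighbors of $v$.

An independent $t$-set has fewer than $m$ common neighbors, since an independent $t$-set among them would complete an induced $K_{t,t}$. So there are at most $mn^t$ pairs. Now let $v$ have degree $d\ge D$. Each $m$-set of neighbors of $v$ contains an independent $t$-set, and each $t$-set lies in at most $\binom{d-t}{m-t}$ of these $m$-sets. The number of pairs involving $v$ is therefore at least
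\[
\binom dm\Big/\binom{d-t}{m-t}=\prod_{i=0}^{t-1}\frac{d-i}{m-i}\ge\Big(\frac Dm\Big)^t.
\]
Dividing the first bound by the second proves the lemma.
\end{proof}

\section{The proof of Theorem~\ref{equivalence}}

We first combine Lemmas~\ref{separator} and~\ref{degrees}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{recursion}, there are $c\ge1$ and $\eta\in(0,1)$ such that
\begin{equation}\label{twbound}
\tw(J)\le c|V(J)|^{1-\eta}\qquad\text{for every $24$-colorable $J\in\C$.}\tag{$\ast$}
\end{equation}
Since $K_{t,t}$ is bipartite and has treewidth at least $t$, we can fix $t\ge2$ with $K_{t,t}\notin\C$. Put
\[
a:=\lceil2/\eta\rceil\qquad\text{and}\qquad b:=t(t+a+4)+1.
\]
We show that every $n$-vertex graph $G\in\C$ has a clique-based separator of size $O(n^{1-1/b})$. We may assume that $n$ is large in terms of $c$, $\eta$, and $t$, since otherwise all the singletons will do. Put $\ell:=\lfloor n^{1/b}\rfloor$.

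Let $\mathcal Q$ be a maximal family of disjoint $\ell$-vertex cliques in $G$, and obtain $G_1$ by deleting their vertices. Then $|\mathcal Q|\le n/\ell$, and $G_1$ has no $K_\ell$ and no induced $K_{t,t}$. Put $D:=n/\ell^{a+3}$, so that $D\ge\ell^{b-a-3}\ge\ell^t$. By Lemma~\ref{degrees}, the set $Y$ of vertices of degree at least $D$ in $G_1$ satisfies
\[
|Y|\le\ell^t\big(\ell^{t+a+3}\big)^t=\ell^{b-1}\le n/\ell.
\]
The graph $G_2:=G_1-Y$ has maximum degree less than $D$.

By Lemma~\ref{expanders}, there is a subcubic graph $H$ on $h:=\ell^a$ vertices with $\tw(H)\ge\gamma\ell^a$. Apply Lemma~\ref{separator} to $G_2$ and $H$, with the present $n$ and $\ell$. Here $p=O(\ell\log\ell)$, so $3ph\le\ell^{a+2}$ for large $n$.

Suppose that (a) holds, and let $J\in\C$ be the graph induced by the union of the branch sets. Then $|V(J)|\le\ell^{a+2}$. Each branch set is covered by three induced paths, so it is $6$-colorable. The graph $H$ is $4$-colorable, and edges between branch sets occur only along edges of $H$. Pairing the two colors thus gives a proper $24$-coloring of $J$. Since $H$ is a minor of $J$ and $a\eta\ge2$, the bound~\eqref{twbound} yields
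\[
\gamma\ell^a\le\tw(H)\le\tw(J)\le c\,\ell^{(a+2)(1-\eta)}\le c\,\ell^{a-2\eta},
\]
which is false for large $n$.

Hence (b) holds for some $S,X\subseteq V(G_2)$, and
\[
|N_{G_2}[X]|\le\ell^{a+2}(D+1)\le2\ell^{a+2}D=2n/\ell.
\]
Take the cliques of $\mathcal Q$ together with the vertices of $Y\cup S\cup N_{G_2}[X]$ as singleton cliques. These cliques are disjoint, and deleting them from $G$ leaves $G_2-(S\cup N_{G_2}[X])$, whose components have at most $n/2$ vertices. They form a clique-based separator of size at most $5n/\ell\le10n^{1-1/b}$.
\end{proof}

The remaining implications are routine.

\begin{proof}[Proof of Theorem~\ref{equivalence}]
Applying Theorem~\ref{DNthm} and Lemma~\ref{recursion} to each slice gives (i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii), and applying Lemma~\ref{recursion} to $\C$ gives (vii)$\Leftrightarrow$(viii). In an $n$-vertex graph, the weight of a clique-based separator $\mathcal S$ lies between $|\mathcal S|$ and $|\mathcal S|\log(n+1)$, so (v)$\Leftrightarrow$(vi). It remains to link these three groups and (iv).

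\smallskip
(v)$\Rightarrow$(iv) and (v)$\Rightarrow$(viii). The union of $k$ cliques of $G$ has at most $k\,\omega(G)$ vertices and independence number at most $k$. In particular, (iv) holds with $s=1$.

\smallskip
(iv)$\Rightarrow$(ii). Take $f(q):=Kq^s$ and $g(q):=\min\{\beta,1\}$.

\smallskip
(ii)$\Rightarrow$(v). The $24$-colorable members of $\C$ lie in $\C_{\le24}$, so Theorem~\ref{main} applies.

\smallskip
(viii)$\Rightarrow$(v). Every vertex set $S$ of a $24$-colorable graph $G$ satisfies $|S|\le24\,\alpha(G[S])$, so Theorem~\ref{main} applies again.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{equivalence} does not specify any exponent, and we have not optimized ours. The longer proof in~\cite{Munaro} gives more information on this point. It establishes (iv) with a value of $\beta$ depending only on the separator exponent of $\C_{\le6}$, whereas our value $1/b$ also depends on the excluded biclique. It also shows that the degeneracy in these classes is polynomial in $\omega$, which we neither use nor reprove.

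We have not optimized the number $24$ in Theorem~\ref{main} either, but it cannot be lowered to $2$. In the hereditary class of line graphs of subcubic graphs, the bipartite members have maximum degree at most $2$. Yet the line graphs of the graphs in Lemma~\ref{expanders} have bounded clique number and linear treewidth.

Finally, the degree bound in Lemma~\ref{separator} serves only to count paths. For an arbitrary graph $H$ on $h$ vertices, the same proof works with up to $h$ paths in each branch set and $|X|\le ph^2$. If $h\le\sqrt{n/\log n}$, then the choice $\ell=\lceil\sqrt{n/\log n}/h\rceil$ shows that every $n$-vertex graph with no induced model of $H$ has a balanced separator dominated by $O(h\sqrt{n\log n})$ vertices. For larger $h$ this bound is trivial. So the argument also gives a short proof of the main theorem of~\cite{FKLL}.

\paragraph{AI disclosure.} This paper, including its proofs, was written by an AI model (Claude).

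\end{document}
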